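\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\def\bR{\mathbb{R}}
\def\bC{\mathbb{C}}
\def\bP{\mathbb{P}}
\def\bE{\mathbb{E}}
\def\fh{\mathfrak{h}}
\def\cA{\mathcal{A}}
\def\cE{\mathcal{E}}
\def\cK{\mathcal{K}}
\def\cM{\mathcal{M}}
\def\cN{\mathcal{N}}
\def\cR{\mathcal{R}}
\def\cV{\mathcal{V}}
\def\cZ{\mathcal{Z}}
\def\sL{\mathsf{L}}
\def\sG{\mathsf{G}}
\def\sN{\mathsf{N}}
\def\sD{\mathsf{D}}
\def\ph{\varphi}
\def\eps{\varepsilon}
\def\wt{\widetilde}
\def\tr{\mathrm{tr}}
\def\im{\mathrm{Im}\,}
\newcommand{\vt}[1]{{|\kern-0.25ex|\kern-0.25ex| #1 |\kern-0.25ex|\kern-0.25ex|}}

\title{A global large deviation principle for mean-field quantum dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
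\maketitle

\begin{abstract}
For bosons in the mean-field regime, evolving from a product state, we prove a full large deviation principle for averages of bounded one-particle observables, with no restriction on the size of the deviation, the time or the coupling. It holds for a generic time-dependent external potential and, under an arbitrarily weak dephasing, for every external potential. For an open dense set of potentials, the limiting cumulant generating function is the action of a complex Hartree trajectory.
\end{abstract}

\section{Introduction}

Let $N$ bosons, each with Hilbert space $\fh=L^2(\bR^3)$, have the mean-field Hamiltonian
\[ H_N^V(t)=\sum_{j=1}^N\big(-\Delta_{x_j}+V(t,x_j)\big)+\frac1N\sum_{i<j}^N v(x_i-x_j). \]
The external potential $V$ lies in the Banach space $\cV$ of real continuous functions on $[0,\infty)\times\bR^3$ vanishing at infinity, with the supremum norm. Throughout, the interaction is real and even, with
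\[ v(x)=\int \hat v(k)\,e^{ik\cdot x}dk,\qquad \hat v\in L^1(\bR^3). \]
We fix a normalized $\ph\in\fh$ and study the solution of
\begin{equation}\label{eq:schr} i\partial_t\psi_{N,t}=H_N^V(t)\psi_{N,t},\qquad \psi_{N,0}=\ph^{\otimes N}. \end{equation}

For a bounded self-adjoint $O$ on $\fh$, let $O^{(j)}$ be its copy acting on particle $j$, and set $O_N=N^{-1}\sum_jO^{(j)}$. A measurement of $O_N$ has the law $\bP(O_N\in E)=\langle\psi_{N,t},1_E(O_N)\psi_{N,t}\rangle$. Convergence towards the Hartree dynamics \cite{H,Sp,RoS,KP} gives a law of large numbers for $O_N$, and central limit theorems were proved in \cite{BKS,BSS}.

The study of large deviations was started by Kirkpatrick, Rademacher and Schlein \cite{KRS}. For $V=0$ and small $\lambda$, they bounded $N^{-1}\log\bE\,e^{\lambda NO_N}$ from above by its Gaussian approximation, up to an error $O(\lambda^3)$. Rademacher and Seiringer \cite{RSe} included singular interactions and added a lower bound. Their result determines the rate function, if there is one, to second order around the mean. Related estimates are known for the ground state \cite{R} and for the number of excitations along the dynamics \cite{GRP1}. These works do not decide whether a rate function exists, and their methods concern small deviations.

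Far from the mean, the problem changes in nature. Formally, the amplitude of a rare event is a sum over complex classical trajectories, see for example \cite{OST,MPK}. These can compete, cancel one another, or blow up in finite time. Selecting the relevant ones is delicate already for integrals in one variable \cite{HJK}, and for non-Hermitian Hamiltonians the Hartree approximation itself can fail \cite{GRP2}. Our main theorem shows that, generically, the full large deviation principle holds nevertheless.

\begin{theorem}\label{thm:main}
For every $v$ and $\ph$ as above there is a dense $G_\delta$ set $\mathcal G\subset\cV$ with the following property. For every $V\in\mathcal G$, every $t>0$ and every bounded self-adjoint $O$, there is a lower semicontinuous $I:\bR\to[0,\infty]$ such that, for all Borel sets $E\subset\bR$,
\begin{equation}\label{eq:LDP}
-\inf_{E^\circ}I\le\liminf_{N\to\infty}\frac1N\log\bP(O_N\in E)\le\limsup_{N\to\infty}\frac1N\log\bP(O_N\in E)\le-\inf_{\overline E}I .
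\end{equation}
This remains true, with the same $I$, if $V$ is replaced in \eqref{eq:schr} by any sequence $V_N\to V$.
\end{theorem}

{\it Remark:} No regularity of $\ph$ or $O$ is needed. The proof works in every dimension, and with any self-adjoint operator in place of $-\Delta$.

\medskip
We do not know that $I$ is convex. We therefore use quadratic tilts $f$ in addition to linear ones. We set
\[ \Lambda_N(f)=\frac1N\log\bE\,e^{Nf(O_N)},\qquad \Lambda(f)=\lim_{N\to\infty}\Lambda_N(f), \]
and we will obtain the rate function as
\begin{equation}\label{eq:I} I(x)=-\inf_{L>0}\Lambda\big(-L(\cdot-x)^2\big). \end{equation}
To describe $\Lambda(f)$, consider the complex Hartree system
\begin{equation}\label{eq:cH}
i\partial_s\phi_s=(-\Delta+V+v*\rho_s)\phi_s,\qquad i\partial_s\chi_s=(-\Delta+V+v*\overline{\rho_s})\chi_s,\qquad \rho_s=\overline{\chi_s}\,\phi_s,
\end{equation}
for mild solutions $\phi,\chi\in C([0,t];\fh)$, with the boundary conditions
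\begin{equation}\label{eq:bc}
\phi_0=\ph,\qquad \chi_t=\frac{e^{f'(x)O}\phi_t}{\langle\phi_t,e^{f'(x)O}\phi_t\rangle},\qquad x=\langle\chi_t,O\phi_t\rangle\in\bR .
\end{equation}

\begin{theorem}\label{thm:action}
Fix $t>0$, a bounded self-adjoint $O$, and $f(x)=\lambda x-Lx^2$ with arbitrary $\lambda,L\in\bR$. There is an open dense set $\cR\subset\cV$ such that, for $V\in\cR$, the limit $\Lambda(f)$ exists and
\begin{equation}\label{eq:action}
\Lambda(f)=\log\langle\phi_t,e^{f'(x)O}\phi_t\rangle+Lx^2-\im\int_0^t\!ds\int\rho_s\,(v*\rho_s)
\end{equation}
for some solution of \eqref{eq:cH}, \eqref{eq:bc}. Moreover, for every $V\in\cV$,
\begin{equation}\label{eq:allV}
\limsup_{N\to\infty}\Lambda^V_N(f)\le\limsup_{\cR\ni V'\to V}\Lambda^{V'}(f).
\end{equation}
\end{theorem}

No genericity is needed if the system is exposed to weak noise. Add to $V$ a centered Gaussian potential with covariance $N^{-1}\delta(t-t')g(x-y)$. The averaged state is the density matrix $\Gamma_{N,t}$, equal to the projection onto $\ph^{\otimes N}$ at $t=0$, whose kernel solves
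\begin{equation}\label{eq:lind}
\partial_t\Gamma_{N,t}=-i[H_N^V,\Gamma_{N,t}]-\frac1{2N}\sum_{i,j=1}^N\big[g(x_i-x_j)+g(y_i-y_j)-2g(x_i-y_j)\big]\Gamma_{N,t}.
\end{equation}

\begin{theorem}\label{thm:noise}
Let $\hat g\in L^1(\bR^3)$ be even, with $\hat g\ge\eps_0|\hat v|$ for some $\eps_0>0$, however small. Then, for every $V\in\cV$ (in particular for $V=0$), every $t>0$ and every bounded self-adjoint $O$, the law of $O_N$ in the state $\Gamma_{N,t}$ satisfies a large deviation principle of the form \eqref{eq:LDP}.
\end{theorem}

{\it Remark:} For the noiseless dynamics with one prescribed potential, such as $V=0$, the global principle remains open. The only obstruction in our proof is the possible blow-up of solutions of \eqref{eq:cH}; see the remark after Lemma \ref{lm:dense}. If \eqref{eq:cH}, \eqref{eq:bc} has several solutions, we do not determine which one appears in \eqref{eq:action}.

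\medskip
The proof has three main steps. In Lemma \ref{lm:conv} we couple the system to a weak noise, and we treat $N$ as a continuous parameter. The resulting partition function satisfies
\begin{equation}\label{eq:convex} \partial_N^2\log\cZ(N)\ge-CN^{-2}. \end{equation}
The right side is integrable, so $N^{-1}\log\cZ(N)$ converges. No saddle point has to be found.

The other two steps remove the noise. Lemma \ref{lm:resp} shows that an amplitude which cannot be increased at more than a linear exponential rate by complex perturbations is carried by a complex Hartree trajectory. As a consequence, small perturbations cannot decrease it either. In Lemma \ref{lm:dense} we find such an amplitude by maximizing over real and complex perturbations with a penalty, in the spirit of Ekeland's principle \cite{E}. Optimality of the real perturbation bounds $\im\rho$. This bounds the whole trajectory, which in turn forces the complex perturbation to vanish.

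\section{Preliminaries}

We fix $t>0$ and $f(x)=\lambda x-Lx^2$. Rescaling $f$, we may assume $\|O\|\le1$. We write $d\Gamma(Y)=\sum_jY^{(j)}$.

Choose a continuous even $\theta:\bR^3\to(0,1/2]$, vanishing at infinity, such that the measure $\mu(dk)=|\hat v(k)|\theta(k)^{-2}dk$ is finite. With $e_k(x)=\theta(k)(\cos k\cdot x+\sin k\cdot x)$ we have
\[ \frac1N\sum_{i<j}^Nv(x_i-x_j)=\frac1{2N}\int \mathrm{sgn}\,\hat v(k)\,d\Gamma(e_k)^2\mu(dk)-\frac{v(0)}2 . \]
We pass to the interaction picture, and we treat the weight $e^{Nf(O_N)/2}$ as one more unit of time evolution. Thus, let $T=t+1$, $W'=[0,t]\times\bR^3$ and $W=W'\cup(t,T]$. The measure $dw$ on $W$ is $ds\,\mu(dk)$ on $W'$ and $ds$ on $(t,T]$. We write $|W|$ for its mass and $W_s$ for the slice at time $s$. We set
\[ \begin{aligned}
X_w&=e^{-is\Delta}e_ke^{is\Delta},& b_w&=\mathrm{sgn}\,\hat v(k)&&\text{for } w=(s,k)\in W',\\
X_w&=e^{-it\Delta}Oe^{it\Delta},& b_w&=-iL&&\text{for } w\in(t,T].
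\end{aligned} \]
The $X_w$ are self-adjoint contractions, and they commute at equal times.

Let $\cA$ be the space of strongly measurable maps $A$ from $[0,T]$ to the bounded operators on $\fh$ with $\vt{A}=\int_0^T\|A(s)\|ds<\infty$. For $A\in\cA$, let $\xi_{n,N}(A)$ be the value at $s=T$ of the solution of
\begin{equation}\label{eq:HnN}
i\partial_s\psi_s=H_{n,N}(s)\psi_s,\quad\psi_0=\ph^{\otimes n},\qquad H_{n,N}(s)=d\Gamma(A(s))+\frac1{2N}\int_{W_s}b_w\,d\Gamma(X_w)^2 .
\end{equation}
We abbreviate $H_N=H_{N,N}$, $\xi_N=\xi_{N,N}$ and $u_N(A)=N^{-1}\log\|\xi_N(A)\|$. Define $A^V(s)=e^{-is\Delta}V(s)e^{is\Delta}$ for $s\le t$, and $A^V(s)=i\lambda X_s/2$ for $s>t$. Then
\begin{equation}\label{eq:crude}
\Lambda_N(f)=2u_N(A^V),\qquad |u_N(A)|\le\vt{\im A}+|L|/2 ,
\end{equation}
where $\im A=(A-A^*)/2i$. For $q\in L^1(W;\bC)$ we put $A[q](s)=\int_{W_s}q_wX_w$, so that $\vt{A[q]}\le\|q\|_1$.

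For $R\ge1$, we introduce the envelope
\[ \bar u_N^R(A)=\sup_{A'\in\cA}\big\{u_N(A+A')-R\vt{A'}\big\}. \]
It is $R$-Lipschitz in $A$, and $\bar u^R_N\ge u_N$. Suppose that operators $(e^{Y_j})^{\otimes N}$ are inserted in the evolution \eqref{eq:HnN}, with $n=N$, at finitely many times. Approximating them by short pulses $A'$, we see that the final vector has norm at most
\begin{equation}\label{eq:kick} \exp\Big(N\bar u_N^R(A)+NR\sum_j\|Y_j\|\Big). \end{equation}

Next, we set up an algebraic form of the Hubbard--Stratonovich transformation. A \emph{series of type} $(C,c)$ is a sequence $a=(a_k)_{k\ge0}$ of symmetric, strongly measurable, everywhere defined kernels on $W^k$ with $\sup\|a_k\|\le Cc^k$. The values may be scalars, vectors or operators. We think of $a$ as the function $a(\sigma)=\sum_k\frac1{k!}\int a_k\,\sigma^{\otimes k}$ of a field $\sigma$. Accordingly, we define
\[ (aa')_k(w_1,\dots,w_k)=\sum_{J\subset\{1,\dots,k\}}a_{|J|}(w_J)\,a'_{k-|J|}(w_{J^c}),\qquad(\partial_wa)_k=a_{k+1}(w,\cdot),\qquad(\sN a)_k=ka_k . \]
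The product has type $(CC',c+c')$, and $\partial_w$, $\sN$ are derivations.

Series in several fields $\sigma^\alpha$ are defined in the same way, on several copies of $W$. A \emph{covariance} is a bounded family of complex symmetric matrices $D_w^{\alpha\beta}$. We associate with it
\[ \sL a=\sum_{\alpha,\beta}\int D_w^{\alpha\beta}\partial_{w\alpha}\partial_{w\beta}a\,dw,\qquad \sG(a,a')=\sum_{\alpha,\beta}\int D_w^{\alpha\beta}\,\partial_{w\alpha}a\,\partial_{w\beta}a'\,dw,\qquad \cE a=\big(e^{\sL/2N}a\big)_0 . \]
The Gaussian expectation $\cE a$ is an absolutely convergent sum over pairings of the arguments of the kernels. For $a$ of type $(C,c)$ we have $\|\cE\partial^ka\|\le Cc^ke^{C'c^2/N}$, with $C'$ depending only on $D$ and $|W|$. We will use the identities
\begin{align}
\cE[aa']&=\sum_{k\ge0}\frac{N^{-k}}{k!}\int_{W^k}\cE[\partial^ka]\cdot D^{\otimes k}\,\cE[\partial^ka'],\label{eq:wick}\\
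\cE[a'\,\sN a]&=\frac1N\cE\big[a'\sL a+\sG(a',a)\big],\qquad \partial_N\cE a=-\frac1{2N}\cE[\sN a].\label{eq:ibp}
\end{align}
The first follows by exponentiating $\sL(aa')=(\sL a)a'+a\sL a'+2\sG(a,a')$. The second says that a marked argument of $a$ is paired with an argument of $a$ or of $a'$. The third holds because a term with $2l$ arguments carries the factor $N^{-l}$.

Let $U(s,s')$ be the propagator generated by $A$ on $\fh$. Let $U(\sigma)$ be the series with kernels
\[ U_k(w_1,\dots,w_k)=(-i)^k\,U(T,s_k)X_{w_k}U(s_k,s_{k-1})\cdots X_{w_1}U(s_1,0),\qquad s_1\le\dots\le s_k . \]
These kernels are the mixed derivatives at zero of the evolution with $e^{-i\tau_jX_{w_j}}$ inserted at time $s_j$. Hence $U(\sigma)$ has an inverse series, and both are of type $(e^{\vt A},1)$. For the same reason, if $\Phi=U(\sigma)\ph$, the kernels of $\Phi^{\otimes n}$ are the corresponding time-ordered products of the $d\Gamma(X_w)$, applied to $\ph^{\otimes n}$.

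Take the covariance $B_w=ib_w$, and set $\Psi_k=\cE[\partial^k\Phi^{\otimes n}]$. The expansion of $e^{\sL/2N}$ is exactly the Dyson series for the interaction in \eqref{eq:HnN}. Therefore $\Psi_k(w_1,\dots,w_k)$ is the final vector of \eqref{eq:HnN} with the operators $-id\Gamma(X_{w_j})$ inserted, and
\begin{equation}\label{eq:HS}
\xi_{n,N}(A)=\cE\,\Phi^{\otimes n},\qquad \xi_{n,N}(A+A[q])=\sum_{k\ge0}\frac1{k!}\int\Psi_k\,q^{\otimes k}.
\end{equation}
For $\eps>0$ we define the noisy partition function
\[ Z^\eps_{n,N}=\sum_{k\ge0}\frac{(\eps/N)^k}{k!}\|\Psi_k\|_2^2 , \]
where $\|\cdot\|_2$ is the norm of $L^2(W^k;\fh^{\otimes n})$. Since $\int\|H_{n,N}\|ds\le C(n+n^2/N)$ and $\|d\Gamma(X_w)\|\le n$,
\begin{equation}\label{eq:Zbd} e^{-C(n+n^2/N)}\le Z_{n,N}^\eps\le Z_{n,N}^{2\eps}\le e^{C(n+n^2/N)}. \end{equation}
For a vector-valued series $F$, let $\langle F(\sigma'),F(\sigma)\rangle$ be the series in two fields with kernels $\langle F_l,F_k\rangle$. By \eqref{eq:wick},
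\begin{equation}\label{eq:ZK}
Z_{n,N}^\eps=\cE K^n,\qquad K=\langle\Phi(\sigma'),\Phi(\sigma)\rangle,\qquad\text{with covariance }\begin{pmatrix}B&\eps\\ \eps&\overline B\end{pmatrix}\text{ for }(\sigma,\sigma').
\end{equation}

The functional $\cE$ is not positive. The first lemma shows that the noise nevertheless gives bounds relative to $Z^\eps$.

\begin{lemma}\label{lm:mom}
Let $N\ge1$ and $c_n\ge0$. Assume that $Z=\sum_nc_nZ_{n,N}^\eps$ is finite and that $\sum_nc_nZ_{n,N}^{2\eps}\le e^{C_1N}Z$. Let $a(n)$ be series in $(\sigma,\sigma')$ of type $(1,c)$, with values in the operators on $\fh^{\otimes n}$. Then
\[ \sum_nc_n\big|\cE\langle\Phi(\sigma')^{\otimes n},a(n)\,\Phi(\sigma)^{\otimes n}\rangle\big|\le CZ, \]
where $C$ depends only on $c,C_1,\eps,\|b\|_\infty$ and $|W|$.
\end{lemma}

\begin{proof}
The numbers $p_l=Z^{-1}\sum_nc_n\frac{(\eps/N)^l}{l!}\|\Psi_l\|_2^2$ form a probability distribution with $\sum_l2^lp_l\le e^{C_1N}$. By Jensen's inequality, $\sum_l2^{l/N}p_l\le e^{C_1}$. Hence
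\[ m_j^2:=N^{-2j}\sum_nc_n\sum_{l\ge0}\frac{(\eps/N)^l}{l!}\|\Psi_{l+j}\|_2^2\le Z\eps^{-j}\sum_l(l/N)^jp_l\le C^{j+1}j!\,Z . \]
We apply \eqref{eq:wick} to separate $a(n)$ from the two vectors. In the term of order $k$, some number $j$ of the derivatives falls on $\Phi(\sigma)^{\otimes n}$, and the others fall on $\Phi(\sigma')^{\otimes n}$. With $Y=\cE\partial^ka(n)$, a second use of \eqref{eq:wick} writes the corresponding integrand as
\[ \sum_{l\ge0}\frac{(\eps/N)^l}{l!}\int_{W^l}\big\langle\Psi_{l+k-j}(w_{J^c},y),Y\,\Psi_{l+j}(w_J,y)\big\rangle\,dy,\qquad |J|=j . \]
We have $\|Y\|\le Cc^k$. By Cauchy--Schwarz in $n,l,y,w$, the sum in the statement is at most $\sum_k\frac{C^{k+1}}{k!}\max_jm_jm_{k-j}\le Z\sum_kC^{k+1}/\sqrt{k!}$.
\end{proof}

The next lemma shows that control of the perturbations $A[q]$ implies control of all perturbations.

\begin{lemma}\label{lm:env}
Let $n=N$ and $\cM>0$.
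\begin{itemize}
\item[(i)] If $\|\xi_N(A+A[q])\|\le\cM e^{MN\|q\|_1}$ for all $q$, then $\|\Psi_k\|_2\le\cM(e|W|^{1/2}MN)^k$ for all $k$.
\item[(ii)] Given $C_0$ and $R_0$, there is $R\ge1$ with the following property. If $\vt A\le C_0$ and $\|\Psi_k\|_2\le\cM(R_0N)^k$ for all $k\ge0$, then $\bar u^R_N(A)\le N^{-1}\log\cM$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Let $\|q_j\|_1=1$. We use Cauchy's estimate for $q=\sum_j\tau_jq_j$, with $|\tau_j|=1/(MN)$. By \eqref{eq:HS}, it gives $\|\int\Psi_k\,q_1\otimes\dots\otimes q_k\|\le\cM(eMN)^k$. Hence $\|\Psi_k\|\le\cM(eMN)^k$ almost everywhere.

(ii) Let $\vt{A'}\le1$, and let $\wt U$ be the series associated with $A+A'$. Then $F=(\wt U-U)U^{-1}$ is of type $(C\vt{A'},2)$, and
\[ \xi_N(A+A')=\cE\big[(1+F)^{\otimes N}\Phi^{\otimes N}\big]. \]
We expand $(1+F)^{\otimes N}$. A term with $j$ factors $F$ is of type $((C\vt{A'})^j,2j)$. By \eqref{eq:wick} and $j\le N$,
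\[ \|\xi_N(A+A')\|\le\cM\sum_{j=0}^N\binom Nj(C\vt{A'})^j\,e^{Cj^2/N+2j\|b\|_2R_0}\le\cM\,(1+R\vt{A'})^N . \]
For $\vt{A'}>1$ we use \eqref{eq:crude} and $\cM\ge\|\xi_N(A)\|\ge e^{-CN}$, and we increase $R$.
\end{proof}

To localize the final state near a product state, we set, for a unit vector $z\in\fh$,
\[ \cN_z=d\Gamma(1-|z\rangle\langle z|),\qquad Q_z=e^{-\cN_z},\qquad u_N^z(A)=\frac1N\log\|Q_z\xi_N(A)\|\le u_N(A). \]

\begin{lemma}\label{lm:tight}
Let $A=A^V+A[q]$, where $\|q\|_1\le C_0$, $V$ ranges in a compact subset of $\cV$, and $O$ ranges in a strongly precompact set. There is $C$ such that, for every $\alpha>0$, there is a finite rank projection $P$ with
\begin{equation}\label{eq:tight}
\|e^{\alpha\, d\Gamma(1-P)}\xi_N(A)\|\le e^{CN}\|\xi_N(A)\|,\qquad\|(1-P)U(s,0)\ph\|\le Ce^{-\alpha}
\end{equation}
for all these data, all $N$ and all $s$. Moreover, $u_N(A)-\sup_zu_N^z(A)\to0$, uniformly in these data.
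\end{lemma}

\begin{proof}
Let $X$ range over all the $X_w$ and all the $A^V(s)$, $s\le t$. For each vector $\phi$, the vectors $X\phi$ form a precompact set. We build a quasicentral weight, as in \cite{A}. Given $m$ and $\delta$, choose finite rank projections $|\ph\rangle\langle\ph|=P_1\le\dots\le P_m=P$ with $\|(1-P_{j+1})XP_j\|\le\delta$ for all $X$. With $P_0=0$ and $P_{m+1}=1$, put
\[ \Theta=\sum_{j=0}^me^{\alpha j/m}(P_{j+1}-P_j). \]
Then
\[ \|\Theta X\Theta^{-1}-X\|\le2(e^{\alpha/m}-1)\|X\|+(m+1)^2e^\alpha\delta\le1 \]
if $m$ is large and $\delta$ is small. Conjugation with $\Theta^{\otimes N}$ thus leaves $\int\|H_N\|ds\le CN$, with $C$ independent of $\alpha$. Since $\Theta\ph=\ph$, Gronwall's lemma and \eqref{eq:crude} give the first bound in \eqref{eq:tight}. The second follows in the same way.

Given $\eta>0$, take $\alpha=(C+1)/\eta$. Then at least half of $\|\xi_N\|^2$ lies in the sectors $d\Gamma(1-P)=j$ with $j\le\eta N$. For $z\in P\fh$, the operator $Q_z^2$ preserves these sectors. On each of them, it dominates $e^{-2j}$ times the projection of the other $N-j$ particles onto $z^{\otimes(N-j)}$. We average over the unit sphere of $P\fh$. By Schur's lemma,
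\[ \sup_z\|Q_z\xi_N\|^2\ge\tfrac12e^{-2\eta N}(N+1)^{-\dim P\fh}\|\xi_N\|^2 . \qedhere \]
\end{proof}

Finally, we need an estimate for a hierarchy of the kind obeyed by the correlation errors of Paul, Pulvirenti and Simonella \cite{PPS}. As in \cite{Sp}, we iterate a short-time bound. Here the a priori bound is only known up to a factor $e^{o(N)}$.

Consider numbers $e_0,\dots,e_N\ge0$ depending on $N$, along a sequence $N\to\infty$. We call them \emph{small} if there is $c$ with the following property: for every $r>0$ there is $\delta>0$ such that $e_m\le cr^m$ for all $m\le\delta N$ and all large $N$. In this case $e_1,e_2\to0$.

\begin{lemma}\label{lm:hier}
Let $e_0,\dots,e_N$ be nonnegative measurable functions on an interval, which may depend on $N$. Assume that $e_m\le e^{o(N)}C^m$, uniformly in $m$ and $s$. Assume that, for $m\le N-2$ and $s'<s$,
\begin{equation}\label{eq:hier}
|e_m(s)-e_m(s')|\le(m+1)\int_{s'}^s\kappa\,\Big[e_m+e_{m+1}+e_{m+2}+\frac mN(e_{m-1}+e_{m-2})\Big],
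\end{equation}
where $\kappa\ge0$, $\int\kappa\le C$ and $e_{-1}=e_{-2}=0$. If the $e_m$ are small at one time $s_0$, then they are small uniformly on the interval.
\end{lemma}

\begin{proof}
We may assume $C\ge1$. Let $r\le1/2$, take $\delta\le r^2$ as in the definition of smallness at $s_0$, and let $l=\lfloor\delta N\rfloor$. With $\tau=25C^2|\int_{s_0}^s\kappa|$, put
\[ \bar e_m=\big(cr^m+e^{o(N)}2^{-l}(2C)^m\big)e^{(m+1)\tau}. \]
As long as $e^\tau\le2$, we have, for $m<l$,
\[ \bar e_m+\bar e_{m+1}+\bar e_{m+2}+\delta(\bar e_{m-1}+\bar e_{m-2})\le25C^2\bar e_m . \]
Thus $\bar e$ is a supersolution of \eqref{eq:hier}. It dominates $e_m$ at $s_0$ for $m<l$. By the a priori bound, it dominates $e_m$ at all times for $m=l,l+1$. Hence $e_m\le\bar e_m$.

If $\delta'$ is small enough, $m\le\delta'N$ and $N$ is large, then $e^{o(N)}2^{-l}(2C)^m\le r^m$. This gives $e_m\le2(c+1)(2r)^m$. So the $e_m$ are small on the set where $e^\tau\le2$. A bounded number of such steps covers the interval.
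\end{proof}

\section{Proof of the main theorems}

We begin with the convergence of the noisy partition function. This step uses only that $b$ is bounded, that $|W|<\infty$, and that the $X_w$ are self-adjoint contractions commuting at equal times.

\begin{lemma}\label{lm:conv}
For every $A\in\cA$ and $\eps>0$, the limit $\lim_{N\to\infty}N^{-1}\log Z^\eps_{N,N}$ exists.
\end{lemma}

\begin{proof}
We first let the number of particles fluctuate. For a large constant $\ell$, append to $W$ a time interval of length one on which $X_w=1$, $A=i\ell$ and $b=-i(\ell+\eps)$. This multiplies $Z_{n,N}^\eps$ by $e^{2\ell n-\ell n^2/N}$, and $Z^{2\eps}_{n,N}$ by $e^{2\ell n-(\ell-\eps)n^2/N}$. Let $K$ be the series \eqref{eq:ZK} for the extended system. For real $N\ge1$ and scalar series $a$, define
\[ \omega(a)=\sum_{n\ge0}\frac{N^n}{n!}\,\cE[aK^n],\qquad\cZ(N)=\omega(1)\ge1 . \]
By \eqref{eq:Zbd}, Lemma \ref{lm:mom} applies with $c_n=N^n/n!$ once $\ell$ is large. The sum therefore converges absolutely, and
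\begin{equation}\label{eq:omega} |\omega(a)|\le C\cZ(N), \end{equation}
with $C$ independent of $N$ and uniform over series of a given type. The same bound, together with Fubini's theorem, justifies the termwise differentiations below.

Set $\sD a=\sN a-\sG(K,a)$. The first identity in \eqref{eq:ibp} gives
\begin{equation}\label{eq:SD} \omega(a'\,\sD a)=\frac1N\,\omega\big(a'\sL a+\sG(a',a)\big). \end{equation}
Define
\[ S=K-\sN K+\tfrac12\sG(K,K),\qquad S_N=S+\frac1{2N}\sL K . \]
Then $K-\frac12\sN K=S+\frac12\sD K$. Let $a$ be independent of $N$. We use the second identity in \eqref{eq:ibp}, and then \eqref{eq:SD} twice:
\[ \begin{split}
\partial_N\omega(a)&=\omega(aS)+\frac12\omega(a\,\sD K)-\frac1{2N}\omega(\sN a)\\
&=\omega(aS_N)-\frac1{2N}\omega(\sD a)=\omega(aS_N)-\frac1{2N^2}\omega(\sL a).
\end{split} \]
In particular, $(\log\cZ)'=\omega(S_N)/\cZ$ is real and bounded. From now on let $a=S_N-(\log\cZ)'$. Differentiating once more and using \eqref{eq:omega}, we find
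\begin{equation}\label{eq:second} (\log\cZ)''=\omega(a^2)/\cZ+O(N^{-2}). \end{equation}

We bound $\omega(a^2)$ from below by a form of reflection positivity \cite{OS}. The series $K$ and the covariance are invariant under the exchange of $\sigma$ and $\sigma'$ followed by complex conjugation. Hence the same is true for $a$. Introduce two more fields $\zeta,\zeta'$, whose only nonzero covariance is a constant $\beta$ between $\zeta$ and $\zeta'$. Put $\tau=\sigma'+\zeta$ and $\tau'=\sigma+\zeta'$. The covariance of $(\sigma',\tau')$ is the complex conjugate of that of $(\sigma,\tau)$. The cross covariance of the two pairs is
\[ \begin{pmatrix}\eps&\overline B\\ B&\eps+\beta\end{pmatrix}, \]
which is positive semidefinite for $\beta=\|B\|_\infty^2/\eps$. Therefore \eqref{eq:wick} gives $\cE\langle F(\sigma',\tau'),F(\sigma,\tau)\rangle\ge0$ for every vector-valued series $F$.

Take $F=a(\sigma,\tau)\Phi(\sigma)^{\otimes n}$. The inner product is then $a(\sigma+\zeta',\sigma')\,a(\sigma,\sigma'+\zeta)K^n$. We integrate out $\zeta,\zeta'$ and sum over $n$. This yields
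\begin{equation}\label{eq:RP}
\sum_{k\ge0}\frac{(\beta/N)^k}{k!}\int_{W^k}\omega\big(\partial^ka\;\partial'^ka\big)\ge0,
\end{equation}
where $\partial$ and $\partial'$ act on $\sigma$ and $\sigma'$. By \eqref{eq:omega}, the terms with $k\ge2$ add up to $O(N^{-2})\cZ$. For $k=1$, the relation $\partial_w\sN=\sN\partial_w+\partial_w$ gives
\[ \partial_wS=-\sD\,\partial_wK . \]
By \eqref{eq:SD}, it follows that $\omega(\partial_wa\,\partial'_wa)=O(N^{-1})\cZ$, uniformly in $w$. So the term $k=1$ is also $O(N^{-2})\cZ$, and \eqref{eq:RP} implies $\omega(a^2)\ge-CN^{-2}\cZ$.

With \eqref{eq:second}, this proves \eqref{eq:convex}. The function $(\log\cZ)'-C/N$ is thus nondecreasing and bounded. Hence $N^{-1}\log\cZ(N)$ converges.

It remains to return to a fixed number of particles. In terms of the original system,
\begin{equation}\label{eq:poisson}
e^{-(\ell+1)N}\cZ(N)=\sum_{n\ge0}e^{-N}\frac{N^n}{n!}\,e^{-\ell(n-N)^2/N}Z_{n,N}^\eps .
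\end{equation}
For $N/2\le n\le2N$, we apply Lemma \ref{lm:mom} to the original system with this single value of $n$. The choice $a(n)=K$ gives $Z^\eps_{n+1,N}\le CZ^\eps_{n,N}$. The choice $a(n)=(U(\sigma')^{-1})^*U(\sigma)^{-1}$, acting on one particle, gives $Z^\eps_{n-1,N}\le CZ^\eps_{n,N}$. Using \eqref{eq:Zbd} for the other values of $n$, we obtain, for integer $N$,
\[ Z^\eps_{n,N}\le e^{C|n-N|+C(n-N)^2/N}Z^\eps_{N,N}, \]
with $C$ independent of $\ell$. For $\ell\ge2C$, the sum \eqref{eq:poisson} therefore lies between $cN^{-1/2}Z_{N,N}^\eps$ and $e^{C^2N/\ell}Z^\eps_{N,N}$. The upper and lower limits of $N^{-1}\log Z_{N,N}^\eps$ differ by at most $C^2/\ell$, and $\ell$ is arbitrarily large.
\end{proof}

In the second step we use the complex Hartree equation in the form
\begin{equation}\label{eq:gamma}
i\partial_s\gamma_s=[h(s),\gamma_s],\quad\gamma_T=|z\rangle\langle z|,\qquad h=A+A[b\rho],\quad\rho_w=\tr X_w\gamma_s\ \ (w\in W_s).
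\end{equation}
This is a locally well-posed equation in the trace class, solved backwards from $T$.

\begin{lemma}\label{lm:resp}
Let $R\ge1$, $C_0,r>0$ and $G=300R$. There are $\eta>0$ and $N_0$ such that the following holds. Suppose that $N\ge N_0$, $\vt A\le C_0$, $\|z\|=1$ and
\begin{equation}\label{eq:gap} \bar u_N^R(A)\le u_N^z(A)+\eta . \end{equation}
Then the solution of \eqref{eq:gamma} exists on $[0,T]$, and it satisfies
\begin{equation}\label{eq:gbd} \|\gamma_s\|_\tr\le G,\qquad\|(1-|\ph\rangle\langle\ph|)\gamma_0\|_\tr\le r . \end{equation}
Furthermore, for all $A'\in\cA$ with $\vt{A'}\le\eta$,
\begin{equation}\label{eq:resp}
\Big|u_N^z(A+A')-u_N^z(A)-\im\int_0^T\tr A'(s)\gamma_s\,ds\Big|\le r\vt{A'} .
\end{equation}
\end{lemma}

\begin{proof}
Consider first an arbitrary sequence of data $(N,A,z)$ with $N\to\infty$, $\vt A\le C_0+1$ and $\bar u^R_N(A)-u_N^z(A)\to0$. Put $\nu=\|Q_z\xi_N\|$ and $\vartheta=Q_z\xi_N/\nu$. Then $\vartheta$ is symmetric, and
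\begin{equation}\label{eq:test}
\|Q_z\xi_N\|\le\nu,\qquad e^{N\bar u_N^R(A)}\le e^{o(N)}\nu,\qquad\|\vartheta\|\le1,\qquad\|Q_z^{-1}\vartheta\|\le e^{o(N)}.
\end{equation}
Let $\psi_s$ solve \eqref{eq:HnN}, and let $\zeta_s$ solve $i\partial_s\zeta_s=H_N^*\zeta_s$ with $\zeta_T=Q_z\vartheta/\nu$. Let $[s_N,T]\subset[0,T]$ be the maximal interval on which $\|\gamma_s\|_\tr\le G$. On this interval, we write $\mathring Y=Y-\tr Y\gamma_s$ and define the correlation errors
\[ e_m(s)=\sup_{\|Y_j\|\le1}\big|\langle\zeta_s,\mathring Y_1^{(1)}\cdots\mathring Y_m^{(m)}\psi_s\rangle\big| . \]
We verify the assumptions of Lemma \ref{lm:hier}, using only \eqref{eq:test} and the symmetry of $\vartheta$.

\emph{A priori bound.} If $\|Y\|\le1/2$, then $\|\log(1+Y)\|\le2\|Y\|$. So \eqref{eq:kick} gives
\begin{equation}\label{eq:gen} |\langle\zeta_s,(1+Y)^{\otimes N}\psi_s\rangle|\le e^{o(N)+2NR\|Y\|}. \end{equation}
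We take $Y=\sum_{j\le m}\tau_jY_j$ with $|\tau_j|=1/(2RN)$, and we estimate the coefficient of $\tau_1\cdots\tau_m$. Since $N!/(N-m)!\ge(N/e)^m$ and $2e^2<15$, we obtain
\begin{equation}\label{eq:apriori}
|\langle\zeta_s,Y_1^{(1)}\cdots Y_m^{(m)}\psi_s\rangle|\le e^{o(N)}(15R)^m\qquad(\|Y_j\|\le1,\ m\le N).
\end{equation}
Hence $e_m\le e^{o(N)}C^m$.

\emph{The hierarchy.} With $\wt h(s)=h(s)-\frac12\int_{W_s}b_w\rho_w^2$, we have
\begin{equation}\label{eq:center} H_N=d\Gamma(\wt h)+\frac1{2N}\int_{W_s}b_w\,d\Gamma(\mathring X_w)^2 . \end{equation}
We differentiate the matrix element defining $e_m$. The commutator with $d\Gamma(\wt h)$ and the derivative of $\tr Y_j\gamma_s$ together replace one $Y_j$ by $i[h,Y_j]$. They contribute at most $2m\|h\|e_m$.

It remains to consider the commutators with $N^{-1}\mathring X_w^{(i)}\mathring X_w^{(j)}$, which vanish if $i,j>m$. Any product of operators acting on one particle can be written as a centered operator plus a bounded scalar. There are at most $2mN$ pairs with exactly one index $\le m$. By symmetry, each contributes at most $CN^{-1}(e_{m+1}+e_m)$. Each of the $m^2$ pairs with $i,j\le m$ contributes at most $CN^{-1}(e_m+e_{m-1}+e_{m-2})$. This proves \eqref{eq:hier}.

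\emph{Smallness at $s=T$.} Let $\pi=1-|z\rangle\langle z|$ and $\hat\xi=Q_z\xi_N/\nu$. Conjugation with $Q_z$ turns $\mathring Y_j$ into an operator $Y_j'$ with $\|Y_j'\|\le2e$ and $\langle z,Y_j'z\rangle=0$. Thus $Y_j'=\pi Y_j'+(1-\pi)Y_j'\pi$. Writing $\pi_J=\prod_{j\in J}\pi^{(j)}$, we get
\[ e_m(T)\le(2e)^m\sum_{J\subset\{1,\dots,m\}}\|\pi_J\vartheta\|\,\|\pi_{J^c}\hat\xi\| . \]
Fix $r_1>0$. For $|J|=j\le\delta N$, with $\delta$ small and $N$ large, \eqref{eq:test} gives
\begin{equation}\label{eq:conc}
\|\pi_J\vartheta\|^2\le\langle\vartheta,(\cN_z/N)^j\vartheta\rangle\le r_1^{2j}+e^{o(N)-2r_1^2N}\le2r_1^{2j}.
\end{equation}
The same holds for $\hat\xi$. Hence $e_m(T)\le2(4er_1)^m$. By Lemma \ref{lm:hier}, the $e_m$ are small on $[s_N,T]$.

\emph{No blow-up.} Suppose that $\|\gamma_{s_N}\|_\tr=G$ along a subsequence. Pick $Y$ with $\|Y\|=1$ and $\tr Y\gamma_{s_N}=G$. For small $\delta$ and $m=\lfloor\delta N\rfloor$, consider the polynomial
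\[ F(\tau)=\langle\zeta_{s_N},(1+\tau Y)^{\otimes m}\psi_{s_N}\rangle . \]
By our choice of $\vartheta$ and $\nu$, we have $F(0)=1$. On the circle $|\tau|=1/G$, the bound \eqref{eq:apriori} gives $|F|\le e^{o(N)+m/20}$. Smallness of the $e_j$ gives $|F|\le c\,(|1+\tau G|+1/4)^m$. This is at most $c\,2^{-m}$ on an arc covering the fraction $1/(4\pi)$ of the circle. Since $\log|F|$ is subharmonic,
\[ 0\le o(N)+m\Big(\frac1{20}-\frac{\log2}{4\pi}\Big). \]
The bracket is negative, a contradiction. Thus $s_N=0$ for large $N$, and $\sup_se_1(s)\to0$.

\emph{Conclusion.} Since the sequence was arbitrary, there are $\eta_1>0$ and $N_0$ with the following property. If $N\ge N_0$, $\vt A\le C_0+1$ and $\bar u_N^R(A)\le u^z_N(A)+\eta_1$, then $\|\gamma_s\|_\tr\le G$ and $e_1\le r/2$ on $[0,T]$. Testing $e_1(0)$ with operators that annihilate $\ph$ gives the second bound in \eqref{eq:gbd}.

For $\tau\in[0,1]$, Duhamel's formula gives
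\[ \partial_\tau u_N^z(A+\tau A')=\im\int_0^T\langle\zeta_s,A'(s)^{(1)}\psi_s\rangle\,ds, \]
where $\zeta,\psi$ belong to $A+\tau A'$. As long as the gap $\bar u^R_N-u_N^z$ at $A+\tau A'$ is at most $\eta_1$, it therefore grows at a rate of at most $(R+G+r)\vt{A'}$. If $\eta$ is small, it stays below $\eta_1$ up to $\tau=1$. By Gronwall's lemma, the solutions of \eqref{eq:gamma} for $A$ and for $A+\tau A'$ differ by at most $C\eta\le r/2$ in trace norm. Integrating over $\tau$, we obtain \eqref{eq:resp}.
\end{proof}

We call $V\in\cV$ \emph{regular} if, for some $R\ge1$,
\[ \liminf_{N\to\infty}\big[\bar u_N^R(A^V)-u_N(A^V)\big]=0 . \]
Let $\cR$ be the set of regular potentials. The definition involves only a subsequence. Lemma \ref{lm:conv} allows us to pass to the full sequence.

\begin{lemma}\label{lm:full}
Let $V\in\cR$. There are $R'\ge1$ and $u_*\in\bR$ such that $\bar u_N^{R'}(A^V)\to u_*$, and such that $u_N(A^{V_N})\to u_*$ whenever $V_N\to V$.
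\end{lemma}

\begin{proof}
Let $A=A^V$. Along a subsequence, $\bar u_N^R(A)$ and $u_N(A)$ have a common limit $u_*$. By Lemma \ref{lm:env}(i),
\[ e^{2Nu_N(A)}\le Z^\eps_{N,N}\le e^{2N(\bar u_N^R(A)+C\eps)}, \]
with $C$ independent of $\eps$. By Lemma \ref{lm:conv}, we have along the full sequence
\begin{equation}\label{eq:pinch}
u_*\le\lim_{N\to\infty}\frac1{2N}\log Z_{N,N}^\eps\le u_*+C\eps\qquad\text{for all }\eps>0 .
\end{equation}

Fix $\delta>0$. For $k\le N$, let $\eps$ be the smallest positive multiple of $\delta$ with $k\le\eps N$. Only finitely many values of $\eps$ occur, so
\[ \|\Psi_k\|_2^2\le k!\,(N/\eps)^kZ^\eps_{N,N}\le N^{2k}e^{2Ck}e^{2N(u_*+C\delta)+o(N)} \]
uniformly in $k\le N$. For $k>N$ we have $\|\Psi_k\|_2\le(CN)^ke^{CN}\le(C'N)^ke^{Nu_*}$. Lemma \ref{lm:env}(ii) applies, with an $R'$ independent of $\delta$. Letting $\delta\to0$, we obtain
\begin{equation}\label{eq:upper} \limsup_{N\to\infty}\bar u_N^{R'}(A)\le u_* . \end{equation}

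Let $y_N=\sup_q\{u_N(A+A[q])-2R'\|q\|_1\}$. Lemma \ref{lm:env}(i) gives $Z^\eps_{N,N}\le e^{2N(y_N+C\eps)}$. By \eqref{eq:pinch}, with $\eps\to0$, we have $\liminf y_N\ge u_*$. Let $q_N$ attain $y_N$ up to $1/N$. Comparison with \eqref{eq:upper} shows that $\|q_N\|_1\to0$ and $u_N(A+A[q_N])\to u_*$.

By Lemma \ref{lm:tight}, there are unit vectors $z_N$ for which $A+A[q_N]$ satisfies \eqref{eq:gap}, with a gap tending to zero. We apply \eqref{eq:resp} with $A'=A^{V_N}-A-A[q_N]$, which tends to zero. It gives $\liminf u_N(A^{V_N})\ge u_*$. Together with \eqref{eq:upper}, this proves both claims.
\end{proof}

The third step produces regular potentials.

\begin{lemma}\label{lm:dense}
The set $\cR$ is dense in $\cV$, and \eqref{eq:allV} holds.
\end{lemma}

\begin{proof}
Fix $V\in\cV$ and $M\ge1$. The order in which the constants are chosen matters. First set
\[ C_1=|\lambda|+|L|+1,\qquad M'=1+\exp\big(|\lambda|+2|L|+2C_1+2M+2\big),\qquad C_0=\vt{A^V}+C_1(|W|+1). \]
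Let $R$ be given by Lemma \ref{lm:env}(ii) for $C_0$ and $R_0=e|W|^{1/2}M'$, and let $G=300R$.

Next, let $\cK$ be the set of functions $w\mapsto\langle\chi_s,X_w\phi_s\rangle$, $w\in W_s$, where
\[ i\partial_s\phi_s=h\phi_s,\quad i\partial_s\chi_s=h^*\chi_s,\quad\phi_0=\ph,\quad\|\chi_0\|\le G, \]
and where $h=A^V+A[\sigma]$ with $\|\sigma\|_1\le C_0+G\|b\|_1$. This set is precompact in $L^1(W)$. Indeed, $\phi_s$ and $\chi_s$ are uniformly bounded and of uniformly bounded variation. By Helly's theorem, every sequence of such pairs has a subsequence converging weakly for each $s$. By \eqref{eq:tight}, the convergence of $\phi_s$ is strong. Dominated convergence then applies.

Hence there is a finite set $F$ of real functions $p\in C_c((0,t)\times\bR^3)$ with $|p|\le1$, such that
\begin{equation}\label{eq:net}
\|\im\rho\|_{L^1(W')}\le\max_{p\in F}\ \im\!\int p\,\rho\,dw+\frac12\qquad\text{for all }\rho\in\cK .
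\end{equation}
Let $\Pi$ be the real span of $F$, with the supremum norm.

For each $N$, choose $(p_N,q_N)\in\Pi\times L^1(W;\bC)$ maximizing, up to $1/N$,
\[ u_N(A^V+A[p+q])-M\|p\|_\infty-M'\|q\|_1 . \]
Put $A_N=A^V+A[p_N+q_N]$. Comparing with $(0,0)$ and using \eqref{eq:crude}, we find
\begin{equation}\label{eq:pq}
M\|p_N\|_\infty+(M'-1)\|q_N\|_1\le C_1,\qquad u_N(A_N)\ge u_N(A^V)-1/N .
\end{equation}
In particular $\vt{A_N}\le C_0$. By maximality, $u_N(A_N+A[q])\le u_N(A_N)+M'\|q\|_1+1/N$ for all $q$. Lemma \ref{lm:env} then gives
\[ \bar u_N^R(A_N)\le u_N(A_N)+1/N . \]
By Lemma \ref{lm:tight}, there are $z_N$ with $\bar u_N^R(A_N)-u_N^{z_N}(A_N)\to0$. So Lemma \ref{lm:resp} applies, with any $r>0$, for large $N$. Let $\gamma^N,\rho^N$ be the corresponding solution of \eqref{eq:gamma}. By \eqref{eq:gbd}, the distance from $\rho^N$ to $\cK$ in $L^1(W)$ tends to zero.

We now compare \eqref{eq:resp} with maximality, in the directions $A'=\tau A[p]$, $p\in F$, and $A'=-\tau A[q_N]$. Here $\tau>0$ is small, depending on $r$, and we let first $N\to\infty$ and then $r\to0$. This yields
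\begin{equation}\label{eq:first}
\max_{p\in F}\ \im\!\int p\,\rho^N\le M+o(1),\qquad M'\|q_N\|_1\le\im\!\int q_N\rho^N+o(1).
\end{equation}
By \eqref{eq:net}, the first inequality implies $\|\im\rho^N\|_{L^1(W')}\le M+1$ for large $N$. On $(t,T]$, the generator $h$ is a multiple of the constant operator $X_w$. There $\rho^N$ is constant, so $|\rho^N|\le1$. Since $p_N$ is real, and $b$ is real on $W'$, we conclude that
\[ \|\rho^N\|_\infty\le\sup_s\|\gamma^N_s\|_\tr\le e^{2\vt{\im h}}\le\exp\big(|\lambda|+2|L|+2C_1+2M+2\big)=M'-1 . \]
The second inequality in \eqref{eq:first} now forces $\|q_N\|_1\to0$.

Take a subsequence along which $u_N(A^V)$ tends to its upper limit and $p_N\to p\in\Pi$. We have $A^V+A[p]=A^{V'}$, where
\[ V'(s,x)=V(s,x)+\int p(s,k)\,e_k(x)\,\mu(dk). \]
By the Riemann--Lebesgue lemma $V'\in\cV$, and $\|V'-V\|_\infty\le C_1\mu(\bR^3)/M$. Along the subsequence, $\vt{A^{V'}-A_N}\to0$. So \eqref{eq:resp} gives
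\[ u_N(A^{V'})\ge u_N(A_N)-o(1)\ge\bar u_N^R(A^{V'})-o(1). \]
Hence $V'\in\cR$. By \eqref{eq:pq} and Lemma \ref{lm:full}, $\lim u_N(A^{V'})\ge\limsup u_N(A^V)$. Letting $M\to\infty$ proves the lemma.
\end{proof}

{\it Remark:} Suppose that, for $A=A^V$, the solutions of \eqref{eq:gamma} are bounded on $[0,T]$ uniformly in $z$. Then $V$ itself is regular. To see this, run the proof with $\Pi=\{0\}$ and a large $M'$. By \eqref{eq:pq}, $\|q_N\|_1$ is small, and Gronwall's lemma gives $\|\rho^N\|_\infty\le M'-1$ directly.

\begin{lemma}\label{lm:open}
The set $\cR$ is open.
\end{lemma}

\begin{proof}
Let $V_0\in\cR$, and let $R=R'$ be as in Lemma \ref{lm:full}. Let $\eta\le1$ be given by Lemma \ref{lm:resp} for $r=1$ and $C_0=\vt{A^{V_0}}+1$. Put $\eta_1=\eta/(2R+2G+2)$. By Lemmas \ref{lm:tight} and \ref{lm:resp},
\[ \bar u_N^R(A)-u_N(A)\le\eta/2+o(1)\qquad\text{uniformly for }\vt{A-A^{V_0}}\le\eta_1 . \]
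Let $t\|V-V_0\|_\infty\le\eta_1/2$ and $\|q\|_1\le\eta_1/2$. By Lemma \ref{lm:tight}, $A^V+A[q]$ satisfies \eqref{eq:gap} for large $N$, with a suitable $z$. From \eqref{eq:resp} with $A'=-A[q]$ we get
\[ u_N(A^V+A[q])\le u_N(A^V)+M\|q\|_1+o(1), \]
uniformly in $q$, with $M=G+1$. By \eqref{eq:crude}, this extends to all $q$ after increasing $M$. Lemma \ref{lm:env} shows that $V$ is regular.
\end{proof}

We identify the limit by adding one particle at a time.

\begin{lemma}\label{lm:action}
Let $V\in\cR$ and $A=A^V$. There is a solution of \eqref{eq:gamma} on $[0,T]$ such that $\gamma_0$ has range $\bC\ph$ and $u_*=\log\|\wt\phi_T\|$. Here $i\partial_s\wt\phi_s=\wt h\wt\phi_s$ and $\wt\phi_0=\ph$, with $\wt h$ as in \eqref{eq:center}.
\end{lemma}

\begin{proof}
Let $R=R'$ be as in Lemma \ref{lm:full}, and choose $z_N$ with $u_N^{z_N}(A)\to u_*$. By \eqref{eq:gbd}, $z_N$ is within $o(1)$ of a bounded multiple of the vector obtained by evolving $\ph$ with $h$. By the second bound in \eqref{eq:tight}, the $z_N$ converge to some $z$ along a subsequence $N_j$. Since $|u_N^z-u_N^{z_N}|\le C\|z-z_N\|$, we have $u_{N_j}^z(A)\to u_*$. By Lemma \ref{lm:resp}, the solution $\gamma$ with this $z$ exists on $[0,T]$, and $\gamma_0$ has range $\bC\ph$. Therefore $\wt\phi_T$ is a nonzero multiple of $z$.

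Put $y_N=\|Q_z\xi_N\|$ and $\nu=\max(y_N,y_{N+1})$. We claim that
\begin{equation}\label{eq:ratio}
y_{N+1}/y_N\to\|\wt\phi_T\|\quad\text{along every sequence of $N$ with }\nu\ge e^{Nu_*-o(N)} .
\end{equation}
Let $\Omega=(Q_z\xi_{N+1}-Q_z\xi_N\otimes\wt\phi_T)/\nu$. Let $\vartheta$ be the inner product of $z$ with $\Omega$ in the last variable, divided by $1+\|\wt\phi_T\|$. Then $\vartheta$ is symmetric and \eqref{eq:test} holds. Define $\zeta_s$ and $e_m$ as in the proof of Lemma \ref{lm:resp}. As shown there, the $e_m$ are small on $[0,T]$.

Define $\wt e_m$ like $e_m$, with $\psi_s$ replaced by the solution $\psi_s^+$ generated by $H_{N+1}$. The inner product with $\zeta_s$ is taken in the first $N$ variables, so it has values in $\fh$. With $d\Gamma$ acting on the first $N$ particles,
\begin{equation}\label{eq:diff}
H_{N+1}-H_N=A^{(N+1)}+\int_{W_s}\frac{b_w}{2(N+1)}\Big[2d\Gamma(X_w)X_w^{(N+1)}+\big(X_w^{(N+1)}\big)^2-\frac1Nd\Gamma(X_w)^2\Big].
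\end{equation}
By \eqref{eq:center}, this identity also holds with $\wt h,\mathring X_w$ in place of $A,X_w$.

We expand $\psi_s^+$ in a Dyson series in \eqref{eq:diff}. By \eqref{eq:kick} and Cauchy's estimate, each inserted factor $d\Gamma(X_w)/N$ costs at most $eR$. So \eqref{eq:gen} holds for $\psi_s^+$ up to a constant factor, and $\wt e_m\le e^{o(N)}C^m$.

The centered form of \eqref{eq:diff} adds to the derivative of $\wt e_m$ at most an integrable multiple of the square bracket in \eqref{eq:hier}. Thus the $\wt e_m$ satisfy \eqref{eq:hier}. Since $\wt e_m(0)=e_m(0)$, they are small on $[0,T]$ by Lemma \ref{lm:hier}. The centered form of \eqref{eq:diff} also gives
\[ i\partial_s\langle\zeta_s,\psi^+_s\rangle=\wt h\,\langle\zeta_s,\psi_s^+\rangle+O(\wt e_1+\wt e_2+\wt e_0/N). \]
As $\langle\zeta_s,\psi_s\rangle$ is constant, it follows that
\[ \langle\zeta_T,\xi_{N+1}\rangle=\langle\zeta_T,\xi_N\rangle\,\wt\phi_T+o(1). \]
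Taking the inner product with $z$ shows that $\langle\vartheta\otimes z,\Omega\rangle\to0$, that is, $\vartheta\to0$. The part of $\Omega$ orthogonal to $z$ in the last variable tends to zero as in \eqref{eq:conc}. Hence $\Omega\to0$, which proves \eqref{eq:ratio}.

Choose $\delta_j\to0$, with $\delta_j\ge1/N_j$, bounding both $|u^z_{N_j}(A)-u_*|$ and $\sup_{N\ge N_j/2}|u_N(A)-u_*|$. Let $k_j=\lceil\sqrt{\delta_j}N_j\rceil$. Starting from $N_j$, move upwards or downwards by $k_j$ steps. Consider the first step, if any, at which $\log(y_{N+1}/y_N)$ differs from $\log\|\wt\phi_T\|$ by more than a fixed positive amount. The condition in \eqref{eq:ratio} still holds at that step. So for large $j$ there is no such step, and
\[ \log y_{N_j\pm k_j}=N_ju_*\pm k_j\log\|\wt\phi_T\|+o(k_j). \]
On the other hand, $y_N\le\|\xi_N\|$ gives $\log y_{N_j\pm k_j}\le(N_j\pm k_j)u_*+o(k_j)$. The two signs together imply $\log\|\wt\phi_T\|=u_*$.
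\end{proof}

The last lemma reduces the proof of Theorem \ref{thm:main} to countably many times and observables.

\begin{lemma}\label{lm:cont}
Let $t_j\to t$, and let $O_j\to O$ strongly, with $\|O_j\|\le1$. Then
\[ \lim_{j\to\infty}\limsup_{N\to\infty}\big|\Lambda_N(f;t_j,O_j)-\Lambda_N(f;t,O)\big|=0 . \]
Here the potential may depend on $N$, within a compact subset of $\cV$.
\end{lemma}

\begin{proof}
We work in the interaction picture, where the observables still converge strongly, and we keep their names. Let $F=\frac\lambda2d\Gamma(O)-\frac L{2N}d\Gamma(O)^2$, so that $\Lambda_N=\frac2N\log\|e^F\psi_t\|$. The terms of $F$ containing particle $1$ add up to
\[ F_1=\frac\lambda2O^{(1)}-\frac L{2N}(O^{(1)})^2-\frac LNO^{(1)}\sum_{i\ge2}O^{(i)},\qquad\|F_1\|\le C . \]
For every one-particle operator $Y$, we have $e^{\tau F}Y^{(1)}e^{-\tau F}=e^{\tau F_1}Y^{(1)}e^{-\tau F_1}$. After conjugation with $e^F$, the generator of the dynamics thus still has norm at most $CN$. So $\Lambda_N$ is Lipschitz in $t$, uniformly in $N$ and $O$.

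Now fix the time. Put $Y=O_j-O$, and replace $O$ in $F$ by $O_\kappa=O+\kappa Y$, $\kappa\in[0,1]$. Then
\[ \partial_\kappa F=\Big(\frac\lambda2-\frac LNd\Gamma(O_\kappa)\Big)d\Gamma(Y)+\frac L{2N}d\Gamma([O_\kappa,Y]). \]
The vector $\xi=e^F\psi_t$ satisfies $\partial_\kappa\xi=\int_0^1e^{\tau F}(\partial_\kappa F)e^{-\tau F}\xi\,d\tau$. By symmetry, with $P$ as in Lemma \ref{lm:tight},
\[ |\partial_\kappa\Lambda_N|\le C\sup_{\tau\in[0,1]}\|Y^{(1)}e^{-\tau F_1}P^{(1)}\|+C\,\frac{\|(1-P^{(1)})\xi\|}{\|\xi\|}+\frac CN . \]
By \eqref{eq:tight} and Jensen's inequality, the second term is at most $C\alpha^{-1/2}$. By the spectral theorem, the first is at most $C\sup\|Ye^{cO_\kappa+c'O_\kappa^2}P\|$, with the supremum over $\kappa\in[0,1]$ and $|c|,|c'|\le C$. This tends to zero as $j\to\infty$, because $P$ has finite rank. Letting $\alpha\to\infty$ concludes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
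Let $\mathcal G$ be the intersection of the sets $\cR$ over rational $t>0$, rational $\lambda,L$, and $O$ in a countable strongly dense set of self-adjoint contractions. By Lemmas \ref{lm:dense} and \ref{lm:open} and Baire's theorem, $\mathcal G$ is a dense $G_\delta$.

Let $V_N\to V\in\mathcal G$. By Lemma \ref{lm:full}, $\Lambda_N(f)$ converges for these countably many data, to a limit which depends only on $V$. Lemma \ref{lm:cont} and the bound $|\Lambda_N(f)-\Lambda_N(\wt f)|\le\sup_{[-1,1]}|f-\wt f|$ extend this to all $t>0$, all $O$ and all polynomials $f$ of degree at most two.

For $x\in\bR$ and $\delta,L>0$, we have
\[ e^{-NL\delta^2}\,\bP(|O_N-x|<\delta)\le\bE\,e^{-NL(O_N-x)^2}\le\bP(|O_N-x|<\delta)+e^{-NL\delta^2}. \]
Define $I$ by \eqref{eq:I}. In the first inequality we let $N\to\infty$, then $\delta\to0$, then $L\to\infty$. In the second we let $N\to\infty$ and then $L\to\infty$. We find
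\[ \lim_{\delta\to0}\limsup_{N\to\infty}\frac1N\log\bP(|O_N-x|<\delta)\le-I(x)\le\lim_{\delta\to0}\liminf_{N\to\infty}\frac1N\log\bP(|O_N-x|<\delta). \]
The function $I$ is lower semicontinuous, as a supremum of continuous functions. The last display gives the lower bound in \eqref{eq:LDP} at once. It gives the upper bound by a finite covering of the compact set $\overline E\cap[-\|O\|,\|O\|]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:action}]
By Lemmas \ref{lm:full}, \ref{lm:dense} and \ref{lm:open}, it only remains to prove \eqref{eq:action}. Take $\gamma$ from Lemma \ref{lm:action}. We can write $\gamma_s=|\phi_s\rangle\langle\chi_s|$, where $i\partial_s\phi_s=h\phi_s$, $i\partial_s\chi_s=h^*\chi_s$ and $\phi_0=\ph$. On $[0,t]$, this is \eqref{eq:cH} in the interaction picture.

On $(t,T]$, the function $\rho$ equals the real constant $x=\langle z,X_Tz\rangle$, and $h=\frac i2f'(x)X_T$. Thus $\phi_T=e^{f'(x)X_T/2}\phi_t$, and the condition $\gamma_T=|\phi_T\rangle\langle\phi_T|/\|\phi_T\|^2$ becomes \eqref{eq:bc}. Finally,
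\[ \Lambda(f)=2\log\|\wt\phi_T\|=\log\|\phi_T\|^2-\im\int_Wb_w\rho_w^2\,dw , \]
which is \eqref{eq:action}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:noise}]
We now take $\theta=1/2$ and $\mu(dk)=4\hat g(k)dk$, so that $g(x-y)=\int e_k(x)e_k(y)\mu(dk)$. We set $b=\hat v/\hat g-i$ on $W'$ and $b=-i(L+1)$ on $(t,T]$. By assumption, $b$ is bounded. Let $A=A^V$ and $\eps=1$. The series defining $Z^1_{N,N}$ is the Dyson expansion of $\tr\,\Gamma_T$ in the last term of
\[ \partial_s\Gamma_s=-i\big(H_N\Gamma_s-\Gamma_sH_N^*\big)+\frac1N\int_{W_s}d\Gamma(X_w)\,\Gamma_s\,d\Gamma(X_w),\qquad\Gamma_0=\Gamma_{N,0}. \]
On $[0,t]$, this is \eqref{eq:lind} in the interaction picture. On $(t,T]$, it multiplies the law of $O_N$ by $e^{Nf}$. Hence $Z^1_{N,N}=\tr\,e^{Nf(O_N)}\Gamma_{N,t}$. By Lemma \ref{lm:conv}, $N^{-1}\log Z^1_{N,N}$ converges for all $\lambda$ and $L$. The large deviation principle follows as in the proof of Theorem \ref{thm:main}.
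\end{proof}

\end{document}
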